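\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The classification of rigid bipartite graphs]{Toric rings of small width and the classification of rigid bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bipartite graphs whose edge ring is rigid, which solves a problem of Bigdeli, Herzog and Lu. Over any field, the edge ring of a connected bipartite graph is rigid if and only if it is regular in codimension three, if and only if the graph has no partition into four connected parts of one of two explicit types. Deciding this property is shown to be coNP-complete. The first equivalence holds for all compressed toric rings. For these rings we also determine the associated primes and all graded components of the cotangent module $T^1$, and we show that every homogeneous infinitesimal deformation is unobstructed. Finally, we extend the classification to all normal edge rings. Here one further obstruction appears, and it cannot be detected in any bounded codimension.
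\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we determine which normal edge rings are rigid. Let $K$ be a field. A finitely generated $K$-algebra $R$ is {\em rigid} if its cotangent module $T^1(R)$ vanishes, and the {\em edge ring} of a finite simple graph $G$ is $K[G]=K[t_ut_v: \{u,v\}\in E(G)]$. Bigdeli, Herzog and Lu \cite{BHL} characterized two weaker properties, inseparability and semi-rigidity, for bipartite graphs. They proved that the complete bipartite graph $K_{m,n}$ with one edge removed has a rigid edge ring for $m,n\geq 4$, and they asked for a classification of all rigid bipartite graphs.

The closest later work is due to Portakal, who works over $\mathbb C$. She showed in \cite{P1} that the edge ring of a bipartite graph is regular in codimension two. She also described the non-simplicial three-dimensional faces of the cone defining this toric variety, and proved that the ring is not rigid if such a face exists. She decided rigidity for the graphs obtained from $K_{m,n}$ by removing the edges of one complete bipartite subgraph \cite{P1}, and proved that for toric matrix Schubert varieties these faces are the only obstruction \cite{P2}. In the $\QQ$-Gorenstein case this follows from a theorem of Altmann \cite[Corollary 6.5.1]{A2}. We show that it is true for every bipartite graph, and we find all obstructions for normal edge rings of non-bipartite graphs.

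The proof uses only one property of edge rings. The {\em width} of a positive normal affine semigroup $H$ is the largest lattice distance of a minimal generator of $H$ from a facet of the cone $\RR_+H$. We call $H$ {\em compressed} if its width is at most one. Edge rings of bipartite graphs are compressed, and normal edge rings have width at most two.

In Section~1 we recall Altmann's description of $T^1(K[H])$ in a form which is valid in every characteristic. From it we derive a connectedness condition under which $T^1(K[H])$ is detected in codimension three.

Section~2 contains the main step. In width at most two, the connectedness condition can fail only if a localization of $K[H]$ contains a configuration of three generators which we call a detached conic. This leads to the classification of the rigid toric rings of width at most two, see Theorem~\ref{width2}.

In Section~3 we specialize to compressed semigroups. Here $K[H]$ is rigid if and only if it is regular in codimension three (Theorem~\ref{compressed}). We compute every graded component of $T^1(K[H])$ and show that all its elements are unobstructed.

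The classification of rigid bipartite graphs is given in Section~4. Direct all edges of a connected bipartite graph $G$ from one side to the other. Theorem~\ref{main} says that $K[G]$ fails to be rigid exactly when the vertices of $G$ can be divided into four connected sets whose contraction is acyclic and has a $4$-cycle as its Hasse diagram.

Section~5 contains applications. It was suggested at the end of \cite{BHL} that $K_{n,n}$ stays rigid after the removal of $k$ edges if $n$ is large compared with $k$. This holds precisely for $k\leq 2$. On the other hand, an arbitrary matching may be removed if $n\geq 4$. We also prove that recognizing rigid bipartite graphs is coNP-complete. Thus, unless $\mathrm{P}=\mathrm{NP}$, our criterion cannot be replaced by one which is checkable in polynomial time.

In Section~6 we classify the rigid normal edge rings of non-bipartite graphs (Theorem~\ref{nonbip}), and we construct non-rigid ones which are regular in any prescribed codimension. Non-normal edge rings are not covered by our method.

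\section{$T^1$ for normal toric rings}

Throughout, $K$ is an arbitrary field and $H$ is a positive normal affine semigroup. By a {\em generator} of $H$ we mean one of its minimal generators $h_1,\ldots,h_n$. We set $M=\ZZ H$, $C=\RR_+H$ and $R=K[H]$, so that $H=C\cap M$. We say that $x$ {\em divides} $y$ if $y-x\in H$. Each facet $F$ of $C$ has a {\em support form} $\sigma_F$, the surjective homomorphism $M\to\ZZ$ which vanishes on $F$ and is non-negative on $H$. The width of $H$ is the maximum of the numbers $\sigma_F(h_i)$. We refer to \cite{BG} for general facts on affine semigroups.

Let $\Phi$ be a face of $C$. The group $M_\Phi=M\cap\RR\Phi$ is generated by $H\cap \Phi$. We denote the image of $H$ in $M/M_\Phi$ by $H/\Phi$, and call it a {\em quotient} of $H$. In particular, $H$ is a quotient of itself. The semigroup $H/\Phi$ is positive and normal of rank $\codim\Phi$, and its support forms are the $\sigma_F$ with $F\supseteq\Phi$. Hence its width is at most that of $H$. Inverting the monomials of $\Phi$ gives the ring $R_\Phi\cong K[H/\Phi]\otimes_KK[M_\Phi]$, and therefore
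\begin{equation}\label{loc}
T^1(R)\otimes_RR_\Phi\cong T^1(K[H/\Phi])\otimes_KK[M_\Phi].
\end{equation}
The ring $R$ is regular in codimension $k$, or satisfies $(R_k)$, if and only if all quotients of $H$ of rank at most $k$ are free.

For $b\in M$ we set
\[
H_b=\{x\in H: x-b\notin H\}.
\]
With each element, this set contains all its divisors in $H$. A function $\varphi\colon H_b\to K$ is called {\em additive} if $\varphi(x+y)=\varphi(x)+\varphi(y)$ whenever $x,y\in H$ and $x+y\in H_b$. It is called {\em linear} if it is the restriction of an element of $\Hom(M,K)$. The next three lemmas are variants of results of Altmann, see \cite{A1}, \cite[Section 2]{A3} and \cite{AS}, and compare \cite[Section 3]{BHL}. We include proofs because we allow any characteristic.

\begin{Lemma}\label{additive}
The space $T^1(R)_{-b}$ is the space of additive functions on $H_b$ modulo the linear ones. For $y\in H$, multiplication by $t^y$ corresponds to restriction from $H_b$ to $H_{b-y}$.
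\end{Lemma}

\begin{proof}
Write $R=S/I$ with $S=K[z_1,\ldots,z_n]$, and let $L$ be the kernel of $\ZZ^n\to M$, $\e_i\mapsto h_i$. The ideal $I$ is generated by the binomials $f_v=z^{v_+}-z^{v_-}$ with $v\in L$. Let $h(v)\in H$ be the degree of $f_v$. By definition, $T^1(R)$ is the cokernel of $\Der_K(S,R)\to\Hom_S(I,R)$.

After inverting the variables, $I$ is generated by the regular sequence $z^v-1$, where $v$ runs through a basis of the direct summand $L$ of $\ZZ^n$. So $f_v\mapsto v\otimes t^{h(v)}$ defines an isomorphism $I/I^2\otimes_RK[M]\cong L\otimes_\ZZ K[M]$. Hence the homomorphisms $I\to K[M]$ of degree $-b$ are the maps
\begin{equation}\label{hom}
f_v\mapsto w(v)\,t^{h(v)-b}\qquad\text{with } w\in\Hom(\ZZ^n,K).
\end{equation}
Such a map has values in $R$ if and only if $w(v)=0$ whenever $h(v)\in H_b$. Equivalently, $w(u)=w(u')$ whenever $u,u'\in\NN^n$ represent the same element of $H_b$. In this case $w$ induces an additive function on $H_b$, and all additive functions arise in this way.

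The induced function is zero if and only if $w(\e_i)=0$ for all $h_i\in H_b$. These $w$ correspond to the derivations $\sum_iw(\e_i)t^{h_i-b}\partial_i$ of degree $-b$. The map (\ref{hom}) is zero if and only if $w$ comes from $\Hom(M,K)$. This proves the first assertion. The second holds because multiplication by $t^y$ does not change $w$.
\end{proof}

Two facets are {\em adjacent} if their intersection has codimension two in $C$. For $p\in\RR C$, let $\Gamma(p)$ be the adjacency graph of the facets $F$ with $\sigma_F(p)>0$. This is the graph of vertices and bounded edges of the polyhedron
\[
Q(p)=\{\ell\in C^\vee:\ell(p)=1\},
\]
where $C^\vee$ is the dual cone. Since $Q(p)$ contains no line, {\em the graph $\Gamma(p)$ is connected}. Here and below the empty graph counts as connected.

We now fix $b\in M$ and an additive function $\varphi$ on $H_b$. By normality,
\[
H_b=\bigcup_{F\in\Gamma(b)}H_{b,F},\qquad\text{where } H_{b,F}=\{x\in H:\sigma_F(x)<\sigma_F(b)\}.
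\]

\begin{Lemma}\label{ell}
For each $F\in\Gamma(b)$ there is a unique $\ell_F\in\Hom(M,K)$ which agrees with $\varphi$ on $H_{b,F}$ and which, in the case $\sigma_F(b)=1$, vanishes at $b$.
\end{Lemma}

\begin{proof}
The restriction of $\varphi$ to $H\cap F$ extends uniquely to $M_F$. If $\sigma_F(b)=1$, we are done, because $H_{b,F}=H\cap F$ and $M=M_F\oplus\ZZ b$. Otherwise choose $g\in H$ with $\sigma_F(g)=1$, and extend to $M=M_F\oplus\ZZ g$ by $\ell_F(g)=\varphi(g)$. For $x\in H_{b,F}$ there are $y,y'\in H\cap F$ with $x+y=\sigma_F(x)g+y'$. This element lies in $H_b$, and additivity gives $\varphi(x)=\ell_F(x)$.
\end{proof}

Assume that $R$ satisfies $(R_2)$. If $F$ and $F'$ are adjacent, then $(\sigma_F,\sigma_{F'})$ maps $H$ onto $\NN^2$ and $M$ onto $\ZZ^2$, with kernel $M_{F\cap F'}$. If both facets belong to $\Gamma(b)$, then $\ell_F-\ell_{F'}$ vanishes on this kernel. So there are unique $c(F,F'),c(F',F)\in K$ with
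\begin{equation}\label{c}
\ell_F-\ell_{F'}=c(F,F')\,\sigma_F-c(F',F)\,\sigma_{F'}.
\end{equation}

\begin{Lemma}\label{glue}
Let $F'$ and $F''$ be neighbors of $F$ in $\Gamma(b)$.
\begin{enumerate}
\item[(a)] If $\sigma_F(b)\geq2$, then $c(F,F')=0$.
\item[(b)] If $\varphi$ agrees with some $\ell\in\Hom(M,K)$ on $H_{b,F}\cup H_{b,F'}\cup H_{b,F''}$, then $c(F,F')=c(F,F'')$.
\end{enumerate}
Moreover, $\varphi$ is linear if and only if the function $c$ depends only on its first argument.
\end{Lemma}

\begin{proof}
(a) Choose $x\in H$ with $\sigma_F(x)=1$ and $\sigma_{F'}(x)=0$. Then $x\in H_{b,F}\cap H_{b,F'}$, and we evaluate (\ref{c}) at $x$.

(b) For each of the three facets $E$ we have $\ell_E=\ell+\gamma_E\sigma_E$ with $\gamma_E\in K$. Hence $c(F,F')=\gamma_F=c(F,F'')$.

One direction of the last assertion follows from (b). Conversely, suppose that $c(F,F')=\gamma_F$ for all edges of $\Gamma(b)$, and put $\gamma_F=0$ if $F$ has no neighbor. Since $\Gamma(b)$ is connected, (\ref{c}) shows that $\ell=\ell_F-\gamma_F\sigma_F$ does not depend on $F$. By (a), $\gamma_F\sigma_F$ vanishes on $H_{b,F}$. Thus $\varphi=\ell$ on $H_b$.
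\end{proof}

For $F\in\Gamma(b)$ we define the {\em link} $\Lambda_F(b)$ to be the following graph. Its vertices are the neighbors of $F$ in $\Gamma(b)$, and $F'$ is joined to $F''$ if $F\cap F'\cap F''$ has codimension three in $C$.

\begin{Proposition}\label{detect}
Suppose that $R$ satisfies $(R_2)$, and that $\Lambda_F(b)$ is connected for all $F$ with $\sigma_F(b)=1$. If $\theta\in T^1(R)_{-b}$ vanishes in $T^1(R)\otimes_R R_\Phi$ for all faces $\Phi$ of codimension three, then $\theta=0$.
\end{Proposition}

\begin{proof}
Let $\varphi$ represent $\theta$. Let $F'$ and $F''$ be joined in $\Lambda_F(b)$, and set $\Phi=F\cap F'\cap F''$. Then $t^y\theta=0$ for some $y\in H\cap\Phi$, so $\varphi$ is linear on $H_{b-y}$. This set contains $H_{b,F}\cup H_{b,F'}\cup H_{b,F''}$, and hence $c(F,F')=c(F,F'')$. It follows that $c(F,\cdot)$ is constant if $\sigma_F(b)=1$. It is zero if $\sigma_F(b)\geq 2$. By Lemma~\ref{glue}, $\varphi$ is linear.
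\end{proof}

\section{Rigid toric rings of width at most two}

In this section we find all obstructions to rigidity in width at most two. Two configurations play a special role.

\begin{Definition}
(1) The semigroup $H$ is a {\em square} if it has rank three and has four generators, which can be numbered so that $h_1+h_3=h_2+h_4$.

(2) A {\em detached conic} of $H$ is a triple of distinct generators $h,g,h'$ with $h+h'=2g$, such that some linear form $\lambda$ takes the value $1$ on $h,g,h'$ and the value $0$ on all other generators.
\end{Definition}

\begin{Lemma}\label{conic}
If $H$ has a detached conic, then $R$ is not rigid.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the face on which $\lambda$ vanishes. If $h-h'\notin M_\Phi$, then $H/\Phi$ has rank two and $K[H/\Phi]\cong K[z_1,z_2,z_3]/(z_1z_3-z_2^2)$. A singular hypersurface is not rigid, and we apply (\ref{loc}).

Now let $h-h'\in M_\Phi$. If both $h$ and $h'$ divide $x$, then $2(x-g)\in H$, and so $g$ divides $x$. Hence, if $x\in H_g$ is divisible by $h$, then no representation of $x$ as a sum of generators involves $g$ or $h'$, and $h$ occurs exactly $\lambda(x)$ times in each of them. Therefore the number of occurrences of $h$ is a well-defined additive function on $H_g$. It vanishes on $H\cap\Phi$ and at $h'$, but not at $h$. So it is not linear.
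\end{proof}

\begin{Lemma}\label{small}
Suppose that $H$ has width at most two and that no quotient of $H$ has a detached conic. Then $R$ satisfies $(R_2)$. If in addition $H$ has rank three and $C$ has $m$ facets, then the following holds.
\begin{enumerate}
\item[(a)] If $m=3$, then $R$ is rigid. If $H$ is also compressed, then $H$ is free.
\item[(b)] If $m\geq4$, then $R$ is not rigid, and we are in one of the following cases:
\begin{enumerate}
\item[(i)] $H$ is a square;
\item[(ii)] $H$ has width two, $m=4$, and the generators on the four extreme rays of $C$ are congruent modulo $2M$;
\item[(iii)] $H$ has width two and $m=6$.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider a quotient of rank two. Its support forms embed its group into $\ZZ^2$, with index $d$, say, and $(d,0)$ is a generator. Thus $d\leq 2$. If $d=2$, then the generators are $(2,0),(1,1),(0,2)$, and they form a detached conic. Hence $d=1$, and $(R_2)$ holds.

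Now let $H$ have rank three. Let $F_i$, $i\in\ZZ/m$, be the facets in cyclic order, and $\sigma_i$ their support forms. For distinct $i,j,k$ we set $[i,j,k]=|\det(\sigma_i,\sigma_j,\sigma_k)|$, which is a positive integer. By $(R_2)$, $[i,i+1,j]$ is the value of $\sigma_j$ at the generator on the ray $F_i\cap F_{i+1}$. So it is at most the width of $H$.

(a) If $H$ is compressed, then $[1,2,3]=1$ and $H$ is free. In general, suppose that $\varphi$ is additive on $H_b$ and not linear. By Lemma~\ref{glue}, all three facets lie in $\Gamma(b)$, and not all the elements $\alpha_i=c(F_i,F_{i+1})-c(F_i,F_{i-1})$ vanish. Adding the three equations (\ref{c}) gives $\sum_i\alpha_i\sigma_i=0$ in $\Hom(M,K)$. Any two of the $\sigma_i$ are linearly independent over $K$. Hence all $\alpha_i$ are non-zero, and Lemma~\ref{glue}(a) yields $\sigma_i(b)=1$ for all $i$. Since $[1,2,3]\leq2$, the field $K$ has characteristic two. The relation is unique up to a scalar and defined over the prime field, so it is $\sigma_1+\sigma_2+\sigma_3=0$. Evaluation at $b$ gives $3=0$ in $K$, a contradiction.

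(b) We show that one of (i)--(iii) holds, and that there is $b\in M$ with $\sigma_i(b)=1$ for all $i$. By Cramer's rule and convexity,
\begin{equation}\label{cramer}
[2,3,4]\,\sigma_1+[1,2,4]\,\sigma_3=[1,3,4]\,\sigma_2+[1,2,3]\,\sigma_4,
\end{equation}
and similarly for any four consecutive indices.

Let $m=4$, and let $a_i\in\{1,2\}$ be the coefficient of $\sigma_i$ in (\ref{cramer}). The support forms identify $M$ with a subgroup of index $\gcd(a_1,\ldots,a_4)$ in
\[
M'=\{y\in\ZZ^4: a_1y_1+a_3y_3=a_2y_2+a_4y_4\},
\]
and $H$ with $M\cap\NN^4$. If all $a_i$ are $1$, then $H$ is a square and contains $b=(1,1,1,1)$. If all $a_i$ are $2$, then $M$ has index two. Since $(\sigma_i,\sigma_{i+1})$ maps $M$ onto $\ZZ^2$ for all $i$, none of the vectors $(1,1,0,0)$, $(0,1,1,0)$, $(0,0,1,1)$, $(1,0,0,1)$ lies in $M$. So the sum and the difference of any two of them lie in $M$. Thus (ii) holds, and again $(1,1,1,1)\in M$.

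Suppose that the $a_i$ are not all equal. If $a_1=a_2=2$, then $a_3y_3\equiv a_4y_4 \pmod 2$ on $M$, which contradicts the surjectivity of $(\sigma_3,\sigma_4)$. So no two consecutive $a_i$ equal $2$, and we may assume that $a_1=2$ and $a_2=a_4=1$. Then the generators with $y_1>0$ are $(1,2,0,0)$, $(1,1,0,1)$ and $(1,0,0,2)$. They form a detached conic, which was excluded.

Let $m\geq5$. The numbers
\[
p_i=[i,i+1,i+2],\qquad q_i=[i,i+1,i+3],\qquad r_i=[i,i+2,i+3]
\]
belong to $\{1,2\}$. The Pl\"ucker relations
\begin{align*}
[1,2,4][2,3,5]&=[1,2,3][2,4,5]+[1,2,5][2,3,4],\\
[1,3,4][2,4,5]&=[1,2,4][3,4,5]+[1,4,5][2,3,4]
\end{align*}
and their cyclic shifts give $q_iq_{i+1}>p_ir_{i+1}$ and $r_ir_{i+1}>q_ip_{i+2}$ for all $i$. If $q_i=1$, then the first inequality, for $i-1$ and for $i$, yields $r_i=r_{i+1}=1$. This contradicts the second inequality. So all $q_i$ are $2$, and then all $r_i$ are $2$ and all $p_i$ are $1$. Now (\ref{cramer}) reads $\sigma_{i+3}=2\sigma_{i+2}-2\sigma_{i+1}+\sigma_i$. This implies $\sigma_{i+6}=\sigma_i$, and so $m=6$. As $p_1=1$, there is $b\in M$ with $\sigma_1(b)=\sigma_2(b)=\sigma_3(b)=1$, and the recursion gives $\sigma_i(b)=1$ for all $i$.

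In each case, $H_b$ is the set of lattice points on the boundary of $C$. Any family of homomorphisms $M_{F_i}\to K$ which agree on the $m$ extreme rays defines an additive function on $H_b$. So $\dim_KT^1(R)_{-b}\geq 2m-m-3>0$.
\end{proof}

The next lemma is the place where we pass from rank three to arbitrary rank.

\begin{Lemma}\label{link}
Suppose that $H$ has width at most two and that no quotient of $H$ has a detached conic. Then $\Lambda_F(b)$ is connected for every facet $F$ and every $b\in M$ with $\sigma_F(b)=1$.
\end{Lemma}

\begin{proof}
The facets of the cone $F$ are its intersections with the facets of $C$ adjacent to $F$. For a point $g\in C$ with $\sigma_F(g)=1$ we set
\[
\Lambda(g)=\{F'\text{ adjacent to }F:\ \sigma_{F'}(g)<\sigma_{F'}(b)\}\subseteq\Lambda_F(b).
\]
This set induces the graph $\Gamma(b-g)$ of the cone $F$. So it is connected, and it is empty if and only if $g-b\in F$.

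Let $\mathcal G$ be the set of points $h/\sigma_F(h)$, where $h$ runs through the generators outside $F$. Each of these points is a generator or half of a generator. By Lemma~\ref{small}, $R$ satisfies $(R_2)$. So for each $F'\in\Lambda_F(b)$ there is a generator $h$ with $\sigma_F(h)=1$ and $\sigma_{F'}(h)=0$. Hence the sets $\Lambda(g)$ with $g\in\mathcal G$ cover $\Lambda_F(b)$.

\medskip
\noindent{\em Claim.} Let $g_1,g_2\in\mathcal G$, and let $F_1\in\Lambda(g_1)$ and $F_2\in\Lambda(g_2)$ lie in different components of $\Lambda_F(b)$. Then $g_1$ and $g_2$ are generators, $g_1+g_2-2b\in F$, and $(\sigma_{F_1},\sigma_{F_2})$ takes the values $(0,2)$, $(1,1)$, $(2,0)$ at $g_1$, $b$, $g_2$.

\medskip
To see this, put $g(\tau)=(1-\tau)g_1+\tau g_2$. For each component of $\Lambda_F(b)$, the set of all $\tau\in[0,1]$ for which $\Lambda(g(\tau))$ meets this component is open. These sets are pairwise disjoint, because $\Lambda(g(\tau))$ is connected, and $0$ and $1$ belong to two different ones. So they do not cover $[0,1]$, and there is $0<\tau<1$ with $g(\tau)-b\in F$. For this $\tau$ we get
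\[
0\leq\sigma_{F_1}(g_1)<\sigma_{F_1}(b)\leq\sigma_{F_1}(g(\tau))<\sigma_{F_1}(g_2)\leq 2,
\]
where the second strict inequality holds since $\sigma_{F_1}$ increases along the segment. It follows that $\sigma_{F_1}(b)=1$ and $\sigma_{F_1}(g_2)>1$. So $g_2$ is not half of a generator, and hence is a generator. By symmetry, so is $g_1$. Thus $\sigma_{F_1}$ takes the values $0,1,2$ at $g_1,b,g_2$, and $\tau\geq1/2$. In the same way $\sigma_{F_2}$ takes the values $2,1,0$, and $\tau\leq 1/2$. The claim follows.

Suppose now that $\Lambda_F(b)$ is not connected, and choose $g_1,g_2,F_1,F_2$ as in the claim. Then $g_1+g_2-2b$ lies in the face $\Phi=F\cap F_1\cap F_2$. We denote residue classes modulo $M_\Phi$ by a bar. We have $\bar g_1+\bar g_2=2\bar b$, and so $\bar b\in H/\Phi$ by normality.

Let $h$ be any generator outside $F$, and let $g=h/\sigma_F(h)$. If $\Lambda(g)=\emptyset$, then $h-\sigma_F(h)b\in F$, and $\bar b$ divides $\bar h$. Otherwise $\Lambda(g)$ lies in a component which misses $F_1$ or $F_2$, say $F_1$. The claim, applied to $g_1$ and $g$, gives $g=h$ and $g_1+h-2b\in F$. So $\bar g_2=2\bar b-\bar g_1$ divides $\bar h$.

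Thus every element of $H/\Phi$ on which $\sigma_F$ is positive is divisible by $\bar g_1$, $\bar b$ or $\bar g_2$. The values of $(\sigma_{F_1},\sigma_{F_2})$ show that none of these three elements divides another one. So they are exactly the generators of $H/\Phi$ on which $\sigma_F$ does not vanish. They form a detached conic with $\lambda=\sigma_F$, a contradiction.
\end{proof}

\begin{Theorem}\label{width2}
Let $H$ be a positive normal affine semigroup of width at most two, and let $R=K[H]$. If no quotient of $H$ has a detached conic, then the natural map
\begin{equation}\label{inj}
T^1(R)\longrightarrow\bigoplus_{\codim\Phi=3}T^1(R)\otimes_RR_\Phi
\end{equation}
is injective. In general, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $R$ is rigid;
\item[(b)] no quotient of $H$ has a detached conic, and every face of $C$ of codimension three lies in exactly three facets.
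\end{enumerate}
\end{Theorem}

\begin{proof}
The kernel of (\ref{inj}) is $M$-graded. So the first assertion follows from Proposition~\ref{detect} together with Lemmas~\ref{small} and~\ref{link}.

(a)$\Rightarrow$(b): By (\ref{loc}), all rings $K[H/\Phi]$ are rigid. Apply first Lemma~\ref{conic} and then Lemma~\ref{small}(b).

(b)$\Rightarrow$(a): By (\ref{loc}) and Lemma~\ref{small}(a), the target of the injective map (\ref{inj}) is zero.
\end{proof}

\section{$T^1$ for compressed toric rings}

In this section $H$ is compressed. The name comes from the compressed polytopes, whose semigroups are characterized by this property, see \cite{Su}. Besides edge rings of bipartite graphs, the examples include all Hibi rings and the stable set rings of perfect graphs. For a face $\Phi$, let $\pp_\Phi\subset R$ be the prime ideal spanned by the monomials outside $\Phi$.

\begin{Theorem}\label{compressed}
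Let $H$ be compressed. The associated primes of $T^1(R)$ are the primes $\pp_\Phi$ for which $H/\Phi$ is a square. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $R$ is rigid;
\item[(b)] $R$ is regular in codimension three;
\item[(c)] no quotient of $H$ is a square.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $h\neq h'$ are generators of a compressed semigroup, then some support form takes the value $1$ at $h+h'$. So $h+h'$ is not of the form $2g$. Hence no quotient of $H$ has a detached conic. By Lemma~\ref{small}, $R$ satisfies $(R_2)$, and each quotient of rank three is free or a square. This proves that (b) and (c) are equivalent.

The cotangent module of $K[z_1,\ldots,z_4]/(z_1z_3-z_2z_4)$ is $K$. So by (\ref{loc}) the non-zero summands in (\ref{inj}) are the modules $R_\Phi/\pp_\Phi R_\Phi$ for which $H/\Phi$ is a square. By injectivity, every associated prime of $T^1(R)$ is one of these $\pp_\Phi$. Conversely, these primes lie in the support of $T^1(R)$ and all have height three. So they are minimal in the support, and hence associated. In particular, (a) and (c) are equivalent.
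\end{proof}

We now turn to the graded components. Let $b\in M$, and suppose that $\sigma_F(b)\leq1$ for all $F$. Then the vertices of $Q(b)$ are the forms $\sigma_F$ with $F\in\Gamma(b)$. The bounded two-dimensional faces of $Q(b)$ correspond to the faces $\Phi$ of codimension three such that all facets containing $\Phi$ lie in $\Gamma(b)$. Such a face of $Q(b)$ is a triangle if $H/\Phi$ is free, and a parallelogram if $H/\Phi$ is a square. In both cases any three of its vertices are part of a basis of $\Hom(M,\ZZ)$.

Consider the finest equivalence relation on the edges of $\Gamma(b)$ in which the three sides of each of these triangles are equivalent, and opposite sides of each of these parallelograms are equivalent. Let $r(b)$ be the number of classes.

We call an element of $T^1(R)$ {\em unobstructed} if it is the class of $A/s^2A$ for a flat and finitely generated $K[s]$-algebra $A$ with $A/sA\cong R$. The deformations below are instances of Altmann's construction from Minkowski decompositions \cite[Section 3]{A3}, written in the manner of \cite{IV}. What is special to the compressed case is that they yield every homogeneous element of $T^1(R)$.

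\begin{Theorem}\label{graded}
Let $H$ be compressed and $b\in M$.
\begin{enumerate}
\item[(a)] If $\sigma_F(b)\geq2$ for some $F$, or if $\Gamma(b)$ has no edge, then $T^1(R)_{-b}=0$. Otherwise $\dim_KT^1(R)_{-b}=r(b)-1$.
\item[(b)] Every element of $T^1(R)_{-b}$ is unobstructed.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) If $\sigma_F(b)\geq 2$, then all generators lie in $H_{b,F}$, and so every additive function agrees with its form $\ell_F$. If $\Gamma(b)$ has no edge, we apply Lemma~\ref{glue}.

In the remaining case, let $E_1,\ldots,E_r$ be the classes of edges, and let $\varphi$ be additive. Evaluating (\ref{c}) at $b$ gives $c(F,F')=c(F',F)$. Thus $c$ is a function on the edges of $\Gamma(b)$, and
\[
\ell_F-\ell_{F'}=c(F,F')(\sigma_F-\sigma_{F'}).
\]
Adding these equations around a triangle or a parallelogram, we see that $c$ is constant on each $E_i$. Since $\Gamma(b)$ is connected, Lemma~\ref{glue} says that $\varphi$ is linear if and only if $c$ is constant. It remains to show that the indicator function $\chi_i$ of each $E_i$ occurs as $c$.

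The assignment $(F,F')\mapsto\chi_i(F,F')(\sigma_F-\sigma_{F'})$ is a $1$-cocycle on the complex of bounded faces of $Q(b)$. The complex of bounded faces of a non-empty polyhedron without lines is contractible, see \cite[Section 4.5]{MS}. So, having fixed a vertex $F_0$ of $\Gamma(b)$, we find $\ell_{i,F}\in\Hom(M,\ZZ)$ with
\begin{equation}\label{summand}
\ell_{i,F}-\ell_{i,F'}=\chi_i(F,F')(\sigma_F-\sigma_{F'})\quad\text{for all edges,}\qquad \ell_{i,F_0}=0.
\end{equation}
Then $\ell_{i,F}(b)=0$ and $\sum_i\ell_{i,F}=\sigma_F-\sigma_{F_0}$. For $x\in M$ we define
\[
\eta(x)=\min_{F\in\Gamma(b)}\sigma_F(x)\qquad\text{and}\qquad\eta_i(x)=\min_{F\in\Gamma(b)}\ell_{i,F}(x).
\]
Let $x\in H$. As a linear function on $Q(b)$, it is bounded below. Hence every vertex is connected to any given minimizing vertex by an edge path along which $\sigma_F(x)$ does not increase. By (\ref{summand}), $\ell_{i,F}(x)$ does not increase along this path either. Therefore, for $x\in H$ and $F\in\Gamma(b)$,
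\begin{equation}\label{min}
\eta(x)=\sigma_F(x)\quad\Longrightarrow\quad\eta_i(x)=\ell_{i,F}(x)\text{ for all }i.
\end{equation}
In particular, $\eta_i=\ell_{i,F}$ on $H\cap F=H_{b,F}$. So $\eta_i$ induces an additive function on $H_b$, and for this function $c=\chi_i$.

(b) We may assume that we are in the last case of (a). Then the given element is represented by $\psi=\sum_i\alpha_i\eta_i$ with $\alpha_i\in K$. For $x\in M$ we set
\[
u_x=t^x\prod_{i=1}^r(1+\alpha_ist^{-b})^{-\eta_i(x)}\in K[M][[s]].
\]
These elements are linearly independent over $K[s]$, because $u_x\equiv t^x$ modulo $s$. Moreover $t^{-b}u_x=u_{x-b}$. Let $A=\bigoplus_{x\in H}K[s]u_x$. For $x,y\in H$ we have
\[
u_xu_y=u_{x+y}\prod_{i=1}^r(1+\alpha_ist^{-b})^{d_i},\qquad d_i=\eta_i(x+y)-\eta_i(x)-\eta_i(y)\geq0.
\]
By (\ref{min}), $\sum_i\eta_i=\eta-\sigma_{F_0}$ on $H$. Hence $\sum_id_i=\eta(x+y)-\eta(x)-\eta(y)\leq\eta(x+y)$. Since $x+y-jb\in H$ for $0\leq j\leq\eta(x+y)$, it follows that $u_xu_y\in A$. So $A$ is a $K[s]$-algebra which is free as a module, and $A/sA\cong R$. The finitely generated semigroups $\{x\in H:\eta(x)=\sigma_F(x)\}$ with $F\in\Gamma(b)$ cover $H$, and on each of them $u_xu_y=u_{x+y}$ by (\ref{min}). Thus $A$ is finitely generated.

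Finally, define $w\in\Hom(\ZZ^n,K)$ by $w(\e_j)=\psi(h_j)$. Then
\[
f_v(u_{h_1},\ldots,u_{h_n})+s\,w(v)\,t^{h(v)-b}\equiv0\pmod{s^2}.
\]
So $A/s^2A$ is the infinitesimal deformation given by the map (\ref{hom}), whose class is represented by $\psi$.
\end{proof}

\section{Rigid bipartite graphs}

The edge ring of a graph is the tensor product of the edge rings of its components, and a tensor product is rigid if and only if its factors are. We therefore consider connected graphs only, and we call $G$ {\em rigid} if $K[G]$ is rigid. For connected $G$, the ring $K[G]$ is normal if and only if any two vertex-disjoint odd cycles of $G$ are joined by an edge \cite{OH}, \cite{SVV}. In particular, it is normal if $G$ is bipartite.

Let $G$ be a connected bipartite graph with bipartition $V=X\cup Y$. Let $P$ be a partition of $V$ into non-empty sets which induce connected subgraphs. For distinct parts $A$ and $B$ we draw an arrow $A\to B$ if $G$ has an edge $\{x,y\}$ with $x\in A\cap X$ and $y\in B\cap Y$. We call $P$ {\em acyclic} if the arrows form no directed cycle. In this case they generate a partial order on $P$, with $A<B$ for $A\to B$.

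\begin{Definition}
A partition of $V$ into four non-empty sets $V_1,\ldots,V_4$ which induce connected subgraphs is a {\em square partition} if, for a suitable numbering, its arrows are exactly
\begin{enumerate}
\item[(1)] $V_1\to V_3$, $V_1\to V_4$, $V_2\to V_3$, $V_2\to V_4$; or
\item[(2)] $V_1\to V_2$, $V_1\to V_3$, $V_2\to V_4$, $V_3\to V_4$, and possibly $V_1\to V_4$.
\end{enumerate}
We speak of a {\em bowtie} in case (1) and of a {\em diamond} in case (2).
\end{Definition}

For example, the four vertices of a $4$-cycle form a bowtie. If two $4$-cycles are glued along an edge $\{x,y\}$, then $\{x\}$, $\{y\}$ and the two components of the rest form a diamond.

\begin{Theorem}\label{main}
Let $G$ be a connected bipartite graph and $K$ any field. Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K[G]$ is rigid;
\item[(b)] $K[G]$ is regular in codimension three;
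\item[(c)] $G$ has no square partition.
\end{enumerate}
More precisely, the associated primes of $T^1(K[G])$ correspond bijectively to the square partitions, each prime being generated by the edges between different parts. Every multihomogeneous element of $T^1(K[G])$ is unobstructed.
\end{Theorem}

\begin{proof}
Let $\delta_v$, $v\in V$, be the canonical basis of $\ZZ^V$. After changing the signs of the coordinates in $X$, we have $K[G]=K[H]$, where $H$ is generated by the vectors $\delta_y-\delta_x$ for the edges $\{x,y\}$ with $x\in X$ and $y\in Y$. We describe the faces of $C$ as one does for order polytopes, compare \cite{St}.

A linear form which is non-negative on $C$ is given by a function $f\colon V\to\RR$ with $f(x)\leq f(y)$ for all edges. Consider the spanning subgraph formed by the edges with $f(x)=f(y)$, and let $P$ be the partition into its components. Then $f$ is constant on the parts and increases strictly along the arrows, so $P$ is acyclic. Conversely, every acyclic partition admits such a function. Hence the faces of $C$ correspond bijectively to the acyclic partitions, the face $\Phi_P$ being spanned by the edges inside the parts of $P$.

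Since the parts are connected, $\RR\Phi_P$ is the kernel of the natural map $\RR^V\to\RR^P$. So $H/\Phi_P$ is the semigroup generated by the vectors $\delta_B-\delta_A$ with $A\to B$. Its rank is $|P|-1$, and its minimal generators correspond to the cover relations of $P$.

For $|P|=2$ all edges outside $\Phi_P$ have the same image in $H/\Phi_P$. Thus $H$ is compressed. For $|P|=4$ the Hasse diagram of $P$ is connected and has no triangle, so it is a tree or a $4$-cycle. In the first case $H/\Phi_P$ is free. In the second case the cycle contains no directed path of length three. So $P$ is a bowtie or a diamond, and $H/\Phi_P$ is a square. All assertions now follow from Theorems~\ref{compressed} and~\ref{graded}.
\end{proof}

Over $\mathbb C$, the implication (a)$\Rightarrow$(b) is essentially \cite[Theorem 3.18]{P1}. Note that by Theorem~\ref{graded} the dimensions of all graded components of $T^1(K[G])$ are independent of $K$.

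\section{Classes of rigid bipartite graphs and the recognition problem}

We first apply Theorem~\ref{main} to graphs with few missing edges. By a {\em non-edge} of $G$ we mean a pair $\{x,y\}\notin E(G)$ with $x\in X$ and $y\in Y$.

\begin{Proposition}\label{stars}
Let $G$ be a $3$-connected bipartite graph in which no three non-edges form a path. Then $G$ is rigid.
\end{Proposition}

\begin{proof}
We write $x_i$ for a vertex of $V_i\cap X$ and $y_i$ for a vertex of $V_i\cap Y$.

Suppose that $G$ has a bowtie. Then $x_1,x_2,y_3,y_4$ exist. If $V_1\cup V_2\subseteq X$, then $V_1$ and $V_2$ are single vertices, and their removal disconnects $G$. So we may assume that $y_1$ exists, and similarly that $x_3$ exists. Then $x_2,y_1,x_3,y_4$ is a path of non-edges, a contradiction.

Suppose that $G$ has a diamond. Then $x_2,y_2,x_3,y_3$ exist. If $y_1$ exists, then $y_3,x_2,y_1,x_3$ is a path of non-edges. So $V_1\subseteq X$, and similarly $V_4\subseteq Y$. Hence $V_1$ and $V_4$ are single vertices whose removal disconnects $G$, again a contradiction.
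\end{proof}

\begin{Corollary}\label{removal}
\begin{enumerate}
\item[(a)] If $m,n\geq4$, then $K_{m,n}$ with any matching removed is rigid.
\item[(b)] If $m,n\geq5$, then $K_{m,n}$ with any two edges removed is rigid.
\item[(c)] If $m,n\geq3$ and $3\leq k\leq(m-2)(n-2)+2$, then one can remove $k$ edges from $K_{m,n}$ so that the resulting graph is connected and not rigid.
\end{enumerate}
\end{Corollary}

\begin{proof}
The graphs in (a) are $3$-connected, since $K_{p,q}$ without a matching is connected if $p,q\geq 2$ and $p+q\geq6$. The graphs in (b) are $3$-connected, since $K_{m,n}$ is $5$-connected. So Proposition~\ref{stars} applies to both.

For (c), let $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_n\}$. Remove $\{x_1,y_1\}$, $\{x_1,y_2\}$, $\{x_2,y_1\}$, and $k-3$ of the edges $\{x_i,y_j\}$ with $i,j\geq3$. At least one of the latter edges remains, and
\[
V_1=\{y_1,x_3,\ldots,x_m\},\quad V_2=\{x_2\},\quad V_3=\{x_1,y_3,\ldots,y_n\},\quad V_4=\{y_2\}
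\]
is a bowtie.
\end{proof}

Part (a) contains \cite[Proposition 7.1(b)]{BHL}. For $k=3$ the graph in (c) is a Ferrers graph, and its non-rigidity is of the kind found in \cite{P2}.

We now show that square partitions are hard to find in general. The {\em set splitting problem} asks whether, given a family $\mathcal E$ of subsets of a finite set $W$, the elements of $W$ can be colored red and blue so that each member of $\mathcal E$ contains both colors. It is NP-complete by a theorem of Lov\'asz, see \cite[Problem SP4]{GJ}. The idea of using it for contraction problems goes back to Brouwer and Veldman \cite{BV}.

Given a square partition, we denote by $[v]$ the part which contains the vertex $v$. Thus $[x]\leq[y]$ for every edge with $x\in X$ and $y\in Y$. We call the partition {\em proper} if no part is a single vertex. Then each vertex has a neighbor in its own part. Let $G^{(3)}$ be the graph obtained from $G$ by replacing each vertex by three copies, and each edge by the nine edges between the copies of its ends.

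\begin{Lemma}\label{twins}
Let $G$ be a connected bipartite graph with at least one edge. Then $G^{(3)}$ has a square partition if and only if $G$ has a proper square partition.
\end{Lemma}

\begin{proof}
The preimage of a proper square partition of $G$ is a square partition of $G^{(3)}$. Conversely, let a square partition of $G^{(3)}$ be given. Suppose that one part is a single vertex $x$. By symmetry we may assume that $x\in X$ and $V_1=\{x\}$. Let $x'$ and $x''$ be the other two copies. They have the same neighbors as $x$. In a diamond this gives $[x']\leq V_2$ and $[x']\leq V_3$, so $x'\in V_1$, which is false. In a bowtie it gives $x',x''\in V_2$. Then $V_2$ contains a neighbor of $x'$, and so $V_1\to V_2$, which is also false.

Thus the partition is proper. If $v$ and $v'$ are copies of the same vertex, then each of them has a neighbor in the part of the other. Hence $[v]\leq[v']\leq[v]$. So the partition comes from a proper square partition of $G$.
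\end{proof}

\begin{Theorem}\label{hard}
The problem of deciding whether a connected bipartite graph is rigid is coNP-complete.
\end{Theorem}

\begin{proof}
By Theorem~\ref{main}, a square partition certifies non-rigidity. So the problem is in coNP.

Let $(W,\mathcal E)$ be an instance of set splitting. We may assume that $\mathcal E$ and its members are non-empty, and that $W$ contains two elements $w,w'$ which lie in no member of $\mathcal E$. We set
\[
\mathcal S=\{E\cup\{p,q\}: E\in\mathcal E,\ p,q\in W\},
\]
where $p=q$ is allowed. Note that $\mathcal E\subseteq\mathcal S$. Let $G$ be the bipartite graph with vertices $x_q,x_S\in X$ and $y_q,y_S\in Y$ for $q\in W$ and $S\in\mathcal S$, and with the edges
\[
\{x_q,y_q\}\ \ (q\in W),\qquad \{x_S,y_q\},\ \{x_q,y_S\}\ \ (q\in S),\qquad\{x_S,y_T\}\ \ (S,T\in\mathcal S).
\]
It is connected, has polynomial size, and is symmetric under exchanging the letters $x$ and $y$. By Theorem~\ref{main} and Lemma~\ref{twins}, it suffices to show that $\mathcal E$ can be split if and only if $G$ has a proper square partition.

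Given a splitting, set $V_2=\{x_w,y_w\}$ and $V_3=\{x_{w'},y_{w'}\}$. Let $V_1$ consist of all $x_S$, and of all $x_q,y_q$ with $q\neq w,w'$ red. Let $V_4$ consist of all $y_S$, and of all $x_q,y_q$ with $q\neq w,w'$ blue. The set $V_1$ is connected, because each $x_S$ has a neighbor $y_q\in V_1$, and any $y_p,y_q$ have the common neighbor $x_{E\cup\{p,q\}}$. Likewise $V_4$ is connected. The list of edges shows that we have obtained a proper diamond.

Conversely, let a proper square partition be given. We claim that no part contains both a vertex $x_S$ and a vertex $y_T$ with $S,T\in\mathcal S$. Suppose that $Z$ is such a part. Then $[x_S]\leq Z\leq[y_T]$ for all $S,T\in\mathcal S$. Moreover, there is $E\in\mathcal E$ with $[y_r]\geq Z$ for all $r\in E$.

Assume first that some part $B$ is incomparable with $Z$. It contains a vertex of $Y$, which must be $y_q$ for some $q\in W$. Then the part of $x_{E\cup\{q\}}$ lies strictly below $Z$ and $B$, and so contains no neighbor of this vertex. This is impossible. Hence the partition is a diamond and $Z$ is $V_1$ or $V_4$. By symmetry let $Z=V_4$. Then there are $p,q\in W$ with $y_p\in V_2$ and $y_q\in V_3$. The vertex $x_{E\cup\{p,q\}}$ lies in $V_1$ and has no neighbor there. This contradiction proves the claim.

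It follows that $[x_S]<[y_T]$ for all $S,T\in\mathcal S$. We color $q$ red if $[y_q]=[x_S]$ for some $S\in\mathcal S$, and blue otherwise. Let $E\in\mathcal E$. A neighbor of $x_E$ in its own part is a vertex $y_q$ with $q\in E$, and $q$ is red. A neighbor of $y_E$ in its own part is a vertex $x_r$ with $r\in E$. Since $[y_r]\geq[x_r]=[y_E]>[x_S]$ for all $S$, the element $r$ is blue. So $\mathcal E$ is split.
\end{proof}

\section{On the rigidity of non-bipartite graphs}

Let now $G$ be a connected non-bipartite graph on the vertex set $V$ such that $K[G]$ is normal. Its semigroup $H$ is generated by the vectors $\delta_u+\delta_v$ with $\{u,v\}\in E(G)$, and $M$ consists of the vectors in $\ZZ^V$ with even coordinate sum. The acyclic partitions are replaced by the following notion.

\begin{Definition}
Let $\pi\colon V\to\{0,\pm\e_1,\ldots,\pm\e_k\}\subset\ZZ^k$ be a map, and set $\pi(e)=\pi(u)+\pi(v)$ for an edge $e=\{u,v\}$. We call $\pi$ a {\em signed contraction} of rank $k$ if
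\begin{enumerate}
\item[(i)] for each $i$, the set $\pi^{-1}(\{\pm\e_i\})$ is non-empty and is connected by edges $e$ with $\pi(e)=0$;
\item[(ii)] the subgraph induced on $\pi^{-1}(0)$ has no bipartite component;
\item[(iii)] some linear form on $\RR^k$ is positive on all non-zero vectors $\pi(e)$.
\end{enumerate}
Here an isolated vertex counts as a bipartite component. We write $H_\pi$ for the semigroup generated by the vectors $\pi(e)$.
\end{Definition}

\begin{Theorem}\label{nonbip}
Let $G$ be a connected non-bipartite graph whose edge ring is normal. Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K[G]$ is rigid;
\item[(b)] there is no signed contraction $\pi$ of $G$ such that $H_\pi$ is a square or has a detached conic.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first show that the quotients of $H$ of rank $k$ are the semigroups $H_\pi$ with $\pi$ of rank $k$. A face $\Phi$ is cut out by a function $f\colon V\to\RR$ with $f(u)+f(v)\geq0$ for all edges. Consider the spanning subgraph formed by the edges with $f(u)+f(v)=0$. The function $f$ vanishes on its non-bipartite components, and takes values $f_i$ and $-f_i$ on the two sides of its $i$th bipartite component. Let $\pi$ be $0$, $\e_i$ and $-\e_i$ on these sets. Then $\pi$ is a signed contraction, and the form in (iii) has the coefficients $f_i$. Conversely, every signed contraction arises in this way, since we may take for $f$ the composition of $\pi$ with the form in (iii).

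The edges of a connected graph on $p$ vertices span a space of dimension $p-1$ if the graph is bipartite, and of dimension $p$ otherwise. So $\RR\Phi$ is the kernel of the surjection $\RR^V\to\RR^k$ induced by $\pi$, and $H/\Phi\cong H_\pi$.

The non-zero vectors $\pi(e)$ are of the form
\begin{equation}\label{roots}
\pm\e_i,\qquad\pm2\e_i,\qquad\pm\e_i\pm\e_j\quad(i\neq j).
\end{equation}
Taking $k=1$, we see that $H$ has width at most two. In view of Theorem~\ref{width2}, it remains to show that the cases (ii) and (iii) of Lemma~\ref{small}(b) do not occur for $H_\pi$ when $k=3$.

A congruence class of $\ZZ^3$ modulo $2$ contains at most three pairwise non-opposite vectors from (\ref{roots}). This excludes (ii). Each vector in (\ref{roots}) lies in one of the three coordinate planes, and a plane contains at most two extreme rays. So if there were six extreme rays, each would lie in exactly one coordinate plane. They would then be spanned by six vectors $\pm\e_i\pm\e_j$ in an open half-space. These form a positive system of the root system $D_3=A_3$, whose cone has only three extreme rays. This excludes (iii).
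\end{proof}

By (\ref{roots}), a detached conic of $H_\pi$ is, up to a signed permutation of the coordinates, one of the triples $(\e_1+\e_2,\ \e_1,\ \e_1-\e_2)$ and $(2\e_1,\ \e_1+\e_2,\ 2\e_2)$. The final example shows that this obstruction cannot be omitted, and that the rank of $\pi$ in Theorem~\ref{nonbip} cannot be bounded.

\begin{Example}
Let $X_1,X_2,Y_1,Y_2,Z$ be disjoint sets with $q\geq2$ elements each. Let $G$ be the graph on their union in which $X=X_1\cup X_2$ is a clique, each vertex of $Y_i$ is joined to all of $X_i$, and each vertex of $Z$ is joined to all of $X$. Every cycle meets $X$, so $K[G]$ is normal. We claim that $K[G]$ is not rigid, although it is regular in codimension $q-2$.

Let $\pi$ send $X_i$ to $\e_i$, $Y_i$ to $-\e_i$, and the vertices of $Z$ to $\e_3,\ldots,\e_{q+2}$. This is a signed contraction. The generators of $H_\pi$ are $2\e_1$, $\e_1+\e_2$, $2\e_2$ and the vectors $\e_i+\e_j$ with $i\leq2<j$. The first three form a detached conic with $\lambda=\frac12(1,1,-1,\ldots,-1)$. So $K[G]$ is not rigid.

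Let $\xi_v$ be the coordinate functions on $\RR^V$, and set $\xi(A)=\sum_{v\in A}\xi_v$. Consider a signed contraction $\pi$ of rank one with $\pi(e)\geq0$ for all edges. Then $T=\pi^{-1}(-1)$ is an independent set. If $T$ is empty, then $\pi^{-1}(1)$ is a single vertex. Otherwise $\pi^{-1}(1)$ is the set of neighbors of $T$, and condition (ii) forces $T$ to be $Y_1$, $Y_2$, $Y_1\cup Y_2\cup Z$, or $\{x\}\cup Y_{3-i}$ with $x\in X_i$. Hence each support form of $H$ is one of the $\xi_v$ or one of
\begin{gather*}
\rho_i=\xi(X_i)-\xi(Y_i)\quad(i=1,2),\qquad \rho_0=\tfrac12\bigl(\rho_1+\rho_2-\xi(Z)\bigr),\\
\rho_x=\rho_0+\xi(Y_i)+\xi(Z)-\xi_x\quad(x\in X_i).
\end{gather*}
Let $\Phi$ be a face of codimension at most $q-2$. At most $q-2$ of the $\xi_v$ vanish on $\Phi$. So $\Phi$ contains an edge $\{x,z\}$ with $z\in Z$ and, say, $x\in X_2$. Among the forms $\rho$, only $\rho_0$, $\rho_1$ and $\rho_x$ vanish on this edge. Choose $y_1\in Y_1$, $y_2\in Y_2$ and $x'\in X_2\setminus\{x\}$ whose coordinates do not vanish on $\Phi$. Then all support forms which vanish on $\Phi$ are among the $5q$ forms
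\[
\rho_0,\quad\rho_1,\quad\rho_x,\quad\xi_v\ \ (v\neq y_1,y_2,x').
\]
Using $\rho_1$, $\rho_x$ and $2\rho_0$ in turn, we obtain $\xi_{y_1}$, $\xi_{y_2}$ and $\xi_{x'}$ as integer combinations of these forms. Since $\Hom(M,\ZZ)$ is generated by $\rho_0$ and the $\xi_v$, the $5q$ forms are a basis of it. Thus $H/\Phi$ is free, as claimed.
\end{Example}

\end{document}
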